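\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aaa}{\bm{a}}
\newcommand{\uuu}{\bm{u}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Optimal resizable arrays, simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Tarjan and Zwick showed that a resizable array of size~$N$ can be stored in $N+O(N^{1/r})$ space, with $O(1)$ access time and $O(r)$ amortized time for grow and shrink operations, if these operations may temporarily use $N+O(N^{1-1/r})$ space. By solving a \emph{growth game} exactly, they proved a matching $\Omega(r)$ lower bound for the data structures they call standard.

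We give short proofs of these results. The value of the game and its optimal final states both follow from one use of the inequality $\sum_i \max\{x_i,0\}\ge\max\{\sum_i x_i,0\}$. The $\Omega(r)$ bound does not need the solution of the game. It follows from a one-paragraph counting argument, and it holds for every data structure, standard or not, that keeps items and pointers in separate words. The upper bound is attained by a data structure whose levels are updated independently of one another.
\end{abstract}

\section{Introduction}\label{S-intro}

A \emph{resizable array} is a sequence of items that can be read and changed by index, and that can be lengthened or shortened at its end. Memory comes in blocks of fixed length, so an implementation has to balance three resources: unused words, pointers to blocks, and time spent copying items from block to block.

Sitarski~\cite{Sitarski} and Brodnik et al.~\cite{Brodnik} showed that $O(\sqrt N)$ extra words suffice for an array of size~$N$, with constant amortized time per operation. Tarjan and Zwick~\cite{TZ} went below $\sqrt N$ by accounting separately for the space used in the middle of an operation. Their result has three parts. The first is a data structure with $O(N^{1/r})$ extra space and $O(r)$ amortized resizing time. The second, the main technical theorem, is the exact solution of a one-player \emph{growth game}. The third, deduced from the second, is an $\Omega(r)$ lower bound for \emph{standard} data structures, which fill a new block by concatenating old ones. They ask whether the lower bound has a simpler proof, and they expect it to hold for non-standard data structures too.

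We prove all three parts from scratch. For the game, the idea is to write its value in the form
\[ \textstyle \sum_{d\ge0}\left(N+1-\binom{d+k}{k}\right)^{+}, \qquad\text{where } x^+=\max\{x,0\}. \]
The induction step is then a single inequality, and the case of equality describes the optimal final states. For the lower bound, we count the items that are written at most~$d$ times. Each move that writes such an item advances a sorted list of~$k$ numbers from $\{0,\ldots,d\}$ in lexicographic order, and there are only $\binom{d+k}{k}$ such lists. It makes no difference how blocks are merged or split. For the upper bound, we let each boundary between two block sizes follow the end of the array at its own distance.

Section~\ref{S-model} fixes the model, and Section~\ref{S-previous} compares our arguments with earlier ones. The data structure is in Section~\ref{S-upper}. Section~\ref{S-game} solves the game and proves the counting lemma. Section~\ref{S-lower} derives the lower bound from that lemma alone, and Section~\ref{S-concl} mentions what is left open.

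\section{Resizable arrays}\label{S-model}

We use the model of~\cite{TZ}. The items of an array of size~$N$ have indices $0,\ldots,N-1$. An \emph{access} reads or changes the item with a given index, a \emph{grow} appends an item, and a \emph{shrink} discards the last item.

An implementation allocates and releases \emph{blocks} of memory. A block never changes its length, and it contains no items when allocated. Between operations each item occupies a word of its own, and so does a pointer to each block other than one main block. The space used is the total length of the allocated blocks. Writing an item into a word, an \emph{item assignment}, takes one unit of time. Arithmetic on words takes constant time. As in~\cite{TZ}, this includes computing $\floor{\log x}$, which Fredman and Willard~\cite{FW} showed how to do with a constant number of word operations, including multiplication. Logarithms are binary.

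\begin{definition}[\cite{TZ}]
For non-decreasing functions $s$ and $t$, an \emph{$(s(N),t(N))$-implementation} is one whose space, on an array of size~$N$, is at most $N+s(N)$ between operations and at most $N+t(N)$ while growing or shrinking.
\end{definition}

Such an implementation has at most $s(N)+1$ blocks after $N$ grow operations. One of them has length at least $N/(s(N)+1)$, and it was once empty. Thus $s(N)=O(N^{1/r})$ forces $t(N)=\Omega(N^{1-1/r})$. This argument is from~\cite{Brodnik,TZ}.

\section{Previous work}\label{S-previous}

\subsection{The proofs of Tarjan and Zwick}

The data structure of~\cite{TZ} imitates a redundant base-$B$ counter. Its carries and borrows are paid for by credits on items and on levels. Constant-time access uses a packed representation of the counter to skip empty levels. A further transformation removes a factor of~$r$ from the extra space. We keep their geometrically increasing block sizes, and we take from their transformation the choice of a base near $N^{1/(2r)}$ with a largest block near $N^{1-1/r}$. We need no credits, packed counter or separate transformation. Zones of geometrically increasing size around a moving position, each with some slack, go back at least to Hennie and Stearns~\cite{HS}.

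Their solution of the game starts from a recurrence, which we also use and reprove. It continues with a simultaneous induction on three statements, divided into five claims, which evaluate the proposed optimal states and improve every other state by an exchange. To reach the lower bound they add a reduction that eliminates vacant positions, and two lemmas on more general merges.

\subsection{Merging with a bounded number of components}

The game has also been studied under other names, and its value is not new to this paper. The binomial strategy is the $k$-binomial transform of Bentley and Saxe~\cite{BS}, who analyzed such strategies by means of trees. Mathieu et al.~\cite{MSYY} give a bijection under which plays become binary search trees of right depth less than~$k$, and cost becomes~$N$ plus total left depth. The game can then be solved by counting the available nodes of each left depth, and the terms of our sum correspond to these counts. Our proof uses only the recurrence that underlies the bijection. Closely related problems arise in checkpointing~\cite{GW} and, as prefix bucketing, in online labeling~\cite{BBCKS}.

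These trees describe merges of the newest components only. More general moves have been reduced to such merges by separate arguments; see Mehlhorn~\cite{Mehlhorn} and Mathieu et al.~\cite{MRYY}. Our extended game is essentially the \emph{ball-shuffling} problem of Yi~\cite{Yi}. He gives a short inductive proof of an $\Omega(N\log_kN)$ bound. With $k=rN^{1/r}$ this is $\Omega(rN)$ only for $r=O(\log N/\log\log N)$. For small~$k$ he obtains a stronger asymptotic bound by eliminating splits and then estimating a recurrence. Lemma~\ref{L-count} gives the exact bound for all~$k$, with no reduction between kinds of moves. The order used in its proof is the multiset order familiar from termination proofs~\cite{DM}. Looking at a data structure only once per round, as we do in Section~\ref{S-lower}, is also a feature of Yi's reduction.

\section{An implementation for every \texorpdfstring{$r\ge2$}{r >= 2}}\label{S-upper}

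Items far from the end of the array will not be removed soon, so they can be kept in large blocks. We keep blocks of size~$b$ at a distance of about $2b$ or more from the end.

\subsection{Implementation details}

The operations are divided into \emph{phases}. A phase that starts at size $M\ge1$ ends as soon as $N\le M/2$ or $N\ge 2M$. (The empty array is kept in $O(1)$ words, and growing it starts a phase with $M=1$.) At the start of a phase let $\mu=\floor{\log M}$ and
\[ L=2^{\floor{\mu(1-1/r)}},\qquad B=2^{2+\floor{\mu/(2r)}},\qquad h=\floor{\log_BL},\qquad b_i=L/B^{h-i}\quad(0\le i\le h). \]
Throughout the phase $L=\Theta(N^{1-1/r})$ and $B=\Theta(N^{1/(2r)})$. Also $B\ge4$, $h\le\min\{2r,\mu\}$, and the $b_i$ are powers of two with $1\le b_0<B$.

We maintain integer \emph{boundaries} $p_0,\ldots,p_h$, possibly negative, such that
\begin{equation}\label{E-inv}
p_i \text{ is a multiple of } b_i \qquad\text{and}\qquad b_i<N-p_i<3b_i .
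\end{equation}
Initially $p_i=b_i(\floor{N/b_i}-2)$. As $B\ge4$, we have $N>p_0>\cdots>p_h$. Put $p_{h+1}=-\infty$.

\emph{Level}~$i$ consists of the items whose indices lie in $[p_{i+1},p_i)$. By divisibility, these indices form whole intervals $[jb_i,(j+1)b_i)$, for consecutive values of~$j$. Each interval is stored in a full data block of length~$b_i$. A level $i<h$ has at most $3B$ data blocks, and the pointer to the one numbered~$j$ is kept in position $j\bmod 4B$ of an index block for the level. Level~$h$ has at most $2M/L$ data blocks, and its index block is addressed by~$j$ itself. There remain at most $3B$ items with index $x\ge p_0$. They form level~$-1$, and item~$x$ is kept in position $x\bmod 4B$ of a \emph{buffer} of length $4B$.

A grow writes its item into the buffer and increments~$N$. A shrink decrements~$N$. Both then restore~\eqref{E-inv} by the same rule:
\begin{center}
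for $i=0,\ldots,h$: \quad if $N-p_i\in\{b_i,3b_i\}$ then $p_i\gets N-2b_i$.
\end{center}
A boundary~$p_i$ that moves passes over an interval of length~$b_i$. Unless this interval is negative, its items are copied from level $i-1$ to level~$i$, or from level~$i$ to level $i-1$. Their new data blocks are allocated and their old ones released. The weak inequalities $b_i\le N-p_i\le3b_i$ hold at all times. Hence the boundaries never meet, and the index blocks and the buffer never overflow.

When a phase ends we compute the new parameters, allocate the new index blocks and buffer, and copy all items in order of index. A new data block is allocated when its first item arrives, and an old one is released when its last item leaves. Finally we release the old index blocks and buffer.

\subsection{Space, amortized cost and access}

\begin{theorem}[{\cite[Theorems 6.1 and 7.3]{TZ}}]\label{T-upper}
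For every integer $r\ge2$ there is an implementation with
\[ s(N)=O(N^{1/r}+rN^{1/(2r)}) \qquad\text{and}\qquad t(N)=O(N^{1-1/r}), \]
in which access takes $O(1)$ worst-case time, and grow and shrink take $O(r)$ amortized time. The constants do not depend on~$r$. In particular $s(N)=O(rN^{1/r})$ always, and $s(N)=O(N^{1/r})$ when $r\le\frac12\frac{\log N}{\log\log N}$.
\end{theorem}

\begin{proof}
\emph{Space.} All data blocks are full, so the extra space between operations is $O((h+1)B+M/L)$. This gives the bound on $s(N)$. It is also $O(\sqrt N)$, since $h\le\mu$. Moving a boundary needs at most~$L$ further words. During a rebuild there are two sets of index blocks and two buffers, and at most one old and one new data block are partly used. So $t(N)=O(N^{1-1/r})$. If $r\le\frac12\frac{\log N}{\log\log N}$ and $N\ge4$, then $r\le\log N\le N^{1/(2r)}$, which gives the last assertion.

\emph{Amortized cost.} Testing the boundaries takes $O(r)$ time per operation. Moving~$p_i$ takes $O(b_i)$ time and leaves $N-p_i=2b_i$, so at least~$b_i$ operations pass before it moves again. Apart from its first move in a phase, each boundary therefore costs $O(1)$ per operation. The first moves and the rebuild that opens the phase take $O(M)$ time in all. We charge this to the at least $M/2$ operations that led to this rebuild from the previous one.

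\emph{Access.} It suffices to find the level of a given index~$x$. If $x\ge p_0$, it is~$-1$. Otherwise $N-x>b_0$. Let~$i$ be the largest index with $b_i\le N-x$, that is,
\[ i=\min\left\{h,\left\lfloor\frac{\floor{\log(N-x)}-\log b_0}{\log B}\right\rfloor\right\}. \]
If $i<h$ then $N-x<b_{i+1}<N-p_{i+1}$, so $x>p_{i+1}$. If $i>0$ then $N-x>3b_{i-1}>N-p_{i-1}$, so $x<p_{i-1}$. The level is therefore~$i$ if $x<p_i$, and $i-1$ otherwise.
\end{proof}

To let~$r$ vary with the size of the array, choose it anew at the start of each phase. The bounds then hold with the value in force. For example, $r=\mu+2$ gives $O(\log N)$ extra space and $O(\log N)$ amortized time.

\section{The growth game}\label{S-game}

\subsection{The \texorpdfstring{$(N,k)$}{(N,k)}-growth game}

A player inserts~$N$ items into $k\ge1$ subarrays, all empty at first. A \emph{state} is the vector $\aaa=(a_1,\ldots,a_k)$ of their sizes, in which the zeros, if any, come first. Let $P_{N,k}$ be the set of all such vectors of non-negative integers with sum~$N$. \emph{Move}~$i$, which is allowed if $i=k$ or $a_{i+1}>0$, merges the first~$i$ subarrays with one new item:
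\[ (a_1,\ldots,a_k)\;\longrightarrow\;(0,\ldots,0,\,1+a_1+\cdots+a_i,\,a_{i+1},\ldots,a_k). \]
It costs $1+a_1+\cdots+a_i$. Let $C(\aaa)$ be the least cost of reaching~$\aaa$ from the zero state, and let $C_{N,k}$ be the minimum of $C(\aaa)$ over $P_{N,k}$. (Tarjan and Zwick also define a version with vacant positions, which they reduce to this one by scaling. We shall not need it.)

\subsection{Analysis of the game}

\begin{theorem}[{\cite[Theorem 8.6]{TZ}}]\label{T-main}
For all $N\ge0$ and $k\ge1$,
\begin{equation}\label{E-value}
\textstyle C_{N,k}=\sum_{d\ge0}\left(N+1-\binom{d+k}{k}\right)^+ .
\end{equation}
Moreover:

\textup{(i)} If $n\ge0$ and $\binom{n+k-1}{k}-1\le N\le\binom{n+k}{k}-1$, then $C_{N,k}=(N+1)n-\binom{n+k}{k+1}$.

\textup{(ii)} If $n\ge1$ and $\binom{n+k-1}{k}\le N<\binom{n+k}{k}$, then $C_{N,k}-C_{N-1,k}=n$.

\textup{(iii)} If $n\ge1$ is as in \textup{(i)} and $\aaa\in P_{N,k}$, then $C(\aaa)=C_{N,k}$ if and only if $\binom{n+i-2}{i}\le a_i\le\binom{n+i-1}{i}$ for all $1\le i\le k$.
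\end{theorem}

\begin{proof}
For $d\ge0$ let $\uuu^d$ be the vector with coordinates $u^d_i=\binom{d+i-1}{i}$, for $1\le i\le k$. Coordinatewise, $\bm0=\uuu^0\le\uuu^1\le\cdots$. By Pascal's rule the coordinates of $\uuu^d$ add up to $\binom{d+k}{k}-1$. We prove \eqref{E-value} and~(iii) by induction on~$N$, for all~$k$ together. Both are trivial for $N=0$.

Let $N\ge1$, and cut a play that ends in $\aaa\in P_{N,k}$ at its last use of move~$k$. This move costs~$a_k$. Before it comes an arbitrary play of the $(a_k-1,k)$-game. After it comes an arbitrary play on $k-1$ subarrays that leads from zero to $(a_1,\ldots,a_{k-1})$. Cutting the latter in the same way, and so on, we get
\[ C(\aaa)=\sum_{i:\,a_i>0}\left(a_i+C_{a_i-1,i}\right). \]
Here $a_i=(a_i-u_i^0)^+$, and $C_{a_i-1,i}=\sum_{d\ge1}(a_i-u^d_i)^+$ by induction. Therefore
\begin{equation}\label{E-key}
C(\aaa)=\sum_{d\ge0}\sum_{i=1}^k\left(a_i-u^d_i\right)^+\;\ge\;\sum_{d\ge0}\Bigl(\sum_{i=1}^k(a_i-u_i^d)\Bigr)^+=\sum_{d\ge0}\left(N+1-\tbinom{d+k}{k}\right)^+.
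\end{equation}
Equality holds exactly when no vector $\aaa-\uuu^d$ has both a positive and a negative coordinate, that is, when $\aaa$ is comparable with every~$\uuu^d$. Take any~$n$ as in~(i). The $\uuu^d$ form a chain, and~$N$ lies between the sums of $\uuu^{n-1}$ and $\uuu^n$. So equality holds exactly when $\uuu^{n-1}\le\aaa\le\uuu^n$. Such a state exists: start from $\uuu^{n-1}$ and raise the coordinates towards those of $\uuu^n$, the last one first, until the sum is~$N$. This proves \eqref{E-value} and~(iii).

For $N$ as in~(i), the sum in~\eqref{E-value} is $\sum_{d<n}\bigl(N+1-\binom{d+k}{k}\bigr)=(N+1)n-\binom{n+k}{k+1}$, again by Pascal's rule. Applying (i) to~$N$ and to $N-1$ gives~(ii).
\end{proof}

\paragraph{A remark on the rules.}
The verbal description of the game in~\cite{TZ} allows a merge only when no subarray is empty. Their analysis allows it at any time, as we do, and part~(iii) requires this: otherwise the state $(1,2)$ could not be reached. The value is the same under both conventions. To see this, choose at every step of the recursion an optimal state in which each $a_i$ is at most~$1$ or greater than~$i$. This is automatic for $n\ne2$. For $n=2$ we can take $a_i\in\{1,i+1\}$, because every integer from~$0$ to $k(k+1)/2$ is a sum of distinct numbers from $\{1,\ldots,k\}$. Each move that copies old items is then made from an optimal state with at least~$i$ items in~$i$ subarrays, and by~(iii) such a state has no zero.

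\subsection{Extended rules}

In the \emph{extended game} a position is any partition of the current items into at most~$k$ subarrays. Initially there are no items. A move takes any set of subarrays and any number of new items, possibly none of either. It distributes all these items in any way among new subarrays, which replace the ones taken. We say that the move \emph{writes} each of these items, and its cost is their number. This includes the ordinary moves, the additional merges of \cite[Section 8.5]{TZ}, and splits.

\begin{lemma}\label{L-count}
Consider a play of the extended game in which each move adds at most~$q$ items. For every $d\ge0$, at most $q\bigl(\binom{d+k}{k}-1\bigr)$ items are written~$d$ or fewer times in the whole play.
\end{lemma}

\begin{proof}
Call these items \emph{light}. At any moment, let the \emph{rank} of a subarray be the largest number of times that one of its light items has been written so far, or~$0$ if it has no light item. List the ranks in non-increasing order, padded with zeros to length~$k$. The entries lie in $\{0,\ldots,d\}$, so there are $\binom{d+k}{k}$ possible lists. A move that writes no light item leaves the list unchanged. A move that writes a light item creates a subarray whose rank is positive and exceeds the ranks of all the subarrays it removes. It therefore increases the list lexicographically. Hence at most $\binom{d+k}{k}-1$ moves write light items, and every light item is added by one of these moves.
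\end{proof}

\begin{corollary}
If each move adds at most one item, then the least cost of inserting~$N$ items in the extended game is $C_{N,k}$.
\end{corollary}

\begin{proof}
The cost of a play is the sum, over $d\ge0$, of the number of items written more than~$d$ times. By Lemma~\ref{L-count} this is at least the sum in~\eqref{E-value}, which ordinary moves attain.
\end{proof}

\section{Lower bound on the amortized cost of grow operations}\label{S-lower}

A data structure may leave words vacant and may move items between existing blocks, so its items need not obey the rules of the extended game. We therefore play the game with tokens that stand for its allocated \emph{words}.

\begin{lemma}\label{L-tokens}
Let $s\ge1$ and $d\ge0$ be integers with $8s\binom{d+s+1}{d}\le N$. Suppose that a data structure performs~$N$ grow operations, starting from the empty array, and uses at most~$s$ extra words between operations. Then it makes at least $(d+1)N/8$ item assignments.
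\end{lemma}

\begin{proof}
Form $m=\floor{N/s}$ rounds of~$s$ consecutive operations, counting the creation of the array as part of the first. At the end of round~$j$ there are at most $k=s+1$ blocks, and their total length~$S_j$ satisfies $js\le S_j\le(j+1)s$. With $S_0=0$ we get $0\le S_j-S_{j-1}\le2s$. Call a block \emph{new} in round~$j$ if it is allocated during the round and survives to its end, and let~$c_j$ be the total length of these blocks.

At the end of each round we keep one token on every allocated word. To do so after round~$j$, collect the tokens of the blocks that have disappeared, add $S_j-S_{j-1}$ fresh tokens, and place these~$c_j$ tokens on the new blocks. This is a play of the extended game with $q=2s$. It ends with $S_m\ge ms\ge N/2$ tokens. By Lemma~\ref{L-count}, at most $2s\binom{d+s+1}{d}\le N/4$ of them are written~$d$ or fewer times. Hence $\sum_jc_j\ge(d+1)N/4$.

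Let $w_j\ge s$ be the number of item assignments in round~$j$. At the end of the round all but at most~$s$ words of the new blocks hold items, and these were put there during the round. So $c_j\le w_j+s\le2w_j$, and the lemma follows.
\end{proof}

For standard implementations, the next theorem is \cite[Theorem 9.1]{TZ}.

\begin{theorem}\label{T-lower}
Every implementation with $s(N)=O(rN^{1/r})$, where $r=O(\log N)$, makes $\Omega(rN)$ item assignments in~$N$ grow operations that start from the empty array. Its amortized cost per grow operation is thus $\Omega(r)$.
\end{theorem}

\begin{proof}
Each grow makes an assignment, so we may assume that $r\ge4$ and that~$N$ is large. Fix a constant $c\ge1$ with $s(N)\le crN^{1/r}$ and $r\le c\log N$. By monotonicity, the extra space between the operations is always at most $s=\lceil crN^{1/r}\rceil=O(N^{1/4}\log N)$.

Let $d=\floor{\varepsilon r}$ for a constant $0<\varepsilon<1$. Then $d+s+1\le4crN^{1/r}$. If $d\ge1$ then $d\ge\varepsilon r/2$, and the estimate $\binom{y}{d}\le(\e y/d)^d$ gives
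\[ \binom{d+s+1}{d}\;\le\;\left(\frac{8\e cN^{1/r}}{\varepsilon}\right)^{\varepsilon r}\;\le\;N^{\varepsilon+c\varepsilon\log(8\e c/\varepsilon)}\;\le\;N^{1/2}, \]
provided that~$\varepsilon$ is small enough in terms of~$c$. If $d=0$ the binomial coefficient is~$1$. In both cases Lemma~\ref{L-tokens} applies for large~$N$, and gives at least $\varepsilon rN/8$ assignments.
\end{proof}

\section{Concluding remarks}\label{S-concl}

The lower bound assumes nothing about the order of the items, the way in which blocks are filled, the temporary space or the access time. It holds for every execution, and hence also for randomized data structures that always respect the space bound. It does assume that items and pointers are kept in words of their own. We have not treated data structures that encode them.

The growth game is solved exactly, but the passage from the game to data structures loses a constant factor, and so does the slack that Section~\ref{S-upper} keeps for shrink operations. It would be interesting to determine the best constant in front of~$r$ when grow and shrink operations are mixed.

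\begin{thebibliography}{99}

\bibitem{BBCKS}
M.~Babka, J.~Bul\'anek, V.~\v{C}un\'at, M.~Kouck\'y, and M.~Saks.
On online labeling with polynomially many labels. arXiv:1210.3197, 2012.

\bibitem{BS}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms}, 1(4):301--358, 1980.

\bibitem{Brodnik}
A.~Brodnik, S.~Carlsson, E.~D. Demaine, J.~I. Munro, and R.~Sedgewick.
Resizable arrays in optimal time and space. In \emph{Proc. WADS}, pages 37--48, 1999.

\bibitem{DM}
N.~Dershowitz and Z.~Manna.
Proving termination with multiset orderings. \emph{Comm. ACM}, 22(8):465--476, 1979.

\bibitem{FW}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{J. Comput. System Sci.}, 47(3):424--436, 1993.

\bibitem{GW}
A.~Griewank and A.~Walther.
Algorithm 799: Revolve. \emph{ACM Trans. Math. Software}, 26(1):19--45, 2000.

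\bibitem{HS}
F.~C. Hennie and R.~E. Stearns.
Two-tape simulation of multitape Turing machines. \emph{J. ACM}, 13(4):533--546, 1966.

\bibitem{MRYY}
C.~Mathieu, R.~Rajaraman, N.~E. Young, and A.~Yousefi.
Competitive data-structure dynamization. \emph{ACM Trans. Algorithms}, 2024. arXiv:2011.02615.

\bibitem{MSYY}
C.~Mathieu, C.~Staelin, N.~E. Young, and A.~Yousefi.
Bigtable merge compaction. arXiv:1407.3008, 2014.

\bibitem{Mehlhorn}
K.~Mehlhorn.
Lower bounds on the efficiency of transforming static data structures into dynamic structures.
\emph{Math. Systems Theory}, 15:1--16, 1981.

\bibitem{Sitarski}
E.~Sitarski.
HATs: Hashed array trees. \emph{Dr. Dobb's Journal}, 1996.

\bibitem{TZ}
R.~E. Tarjan and U.~Zwick.
Optimal resizable arrays. arXiv:2211.11009, 2022. Preliminary version in \emph{Proc. SOSA}, 2023. Theorem numbers refer to the arXiv version.

\bibitem{Yi}
K.~Yi.
Dynamic indexability: The query-update tradeoff for one-dimensional range queries. arXiv:0811.4346, 2008.

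\end{thebibliography}

\end{document}
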